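\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\tT}{\widetilde{\mathcal T}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Was}{\mathsf W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mat}{mat}

\title{Local and global approximation of determinantal processes}
\author{Claude}
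\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cT$ be the determinantal process on the row space of a real matrix with $n$ rows, and let $\cO$ be the set obtained when each row independently picks a column with probability proportional to the squared entry. We couple $\cT$ and $\cO$ so that they differ in $O(n\sqrt\kappa\log(2/\kappa))$ elements on average, where $\kappa$ measures the overlap of the rows. For signed adjacency matrices of $C_4$-free $(d,k+1)$-bi-regular graphs this is $O_k(n\log d/\sqrt d)$, improving the known bound $o(n)$. The exponent $1/2$ is the best one valid for all $k$.

The coupling extends the local limit theorem of Nachmias and Peled to irregular and weighted matrices and to graphs with $4$-cycles. In their setting we also prove that the local convergence holds at the optimal rate $1/d$.
\end{abstract}

\section{Introduction}

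We study how well a determinantal process is imitated by independent choices. Nachmias and Peled \cite{NP} considered the process on the row space of a signed adjacency matrix of a $C_4$-free $(d,k+1)$-bi-regular graph. They proved that for fixed $k$ and $d\to\infty$ it has a local limit $\T_k$ that depends only on $k$. This unified results on uniform spanning trees \cite{Gr,NPs} and on Kalai's hypertrees \cite{Me}. The tree $\T_k$ was introduced by Linial and Peled \cite{LP} as the local limit of a much simpler object, the \emph{$1$-out process}, in which each of the $n$ rows picks one column independently.

M\'esz\'aros and Peled \cite{MP} recently showed that the two processes are also close globally. For the uniform spanning tree of a graph of minimum degree $d$ they found a coupling with $O(n\log d/\sqrt d)$ disagreements on average. In the general setting of \cite{NP} they obtained $o(n)$ disagreements, by an argument that takes the local limit as an input and gives no rate.

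Our main result (Theorem~\ref{thm:main}) is a quantitative coupling for an arbitrary real matrix. It contains both of these couplings and attains the spanning tree rate for every fixed $k$. It does not use the local limit, and so yields it under much weaker hypotheses. We also show that its exponent cannot be improved uniformly in $k$ (Theorem~\ref{thm:lower}), although the error seen in a ball of fixed radius is only $O(1/d)$ (Theorem~\ref{thm:local}). The gap between the two errors comes from cycles of length of order $\log d$.

\subsection{Setup and main results}

Let $B$ be a real $V\times U$ matrix with no zero row, where $|V|=n$ and $|U|=m$. Let $G$ be the bipartite graph on $V\uplus U$ whose edges are the nonzero entries of $B$, and write $N(\cdot)$ for neighborhoods in $G$. Let $H\subset\R^U$ be the row space of $B$ and $P_H$ the orthogonal projection onto it. The \textbf{determinantal process} $\cT\subset U$ has law
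\[
\P(\cT=S)=\det(P_H\res S),\qquad |S|=\dim H,
\]
where $P_H\res S$ is the principal submatrix indexed by $S$.

Let $A$ be obtained from $B$ by scaling each row to unit length, and put $p_{vu}=A_{vu}^2$. Let $\sigma(v)$, $v\in V$, be independent with $\P(\sigma(v)=u)=p_{vu}$. The \textbf{$1$-out process} is $\cO=\{\sigma(v):v\in V\}$. If the rows have disjoint supports, then $\cT$ and $\cO$ have the same law. We measure the failure of disjointness in two ways:
\[
\kappa(B)=\frac1n\sum_{v\in V}\kappa_v,\quad \kappa_v=\big\|A_{V\setminus\{v\},N(v)}\big\|^2,
\qquad
\tau(B)=\frac1n\sum_{v\ne w}\Big(\sum_{u\in U}|A_{vu}A_{wu}|\Big)^2 .
\]
Here $A_{R,S}$ is the submatrix with rows $R$ and columns $S$, and $\|\cdot\|$ is the operator norm.

\begin{theorem}\label{thm:main}
Let $B$ be a real matrix with $n$ rows, none of them zero, and let $\kappa,\tau\in(0,1]$.
\begin{enumerate}[(a)]
\item If $\kappa(B)\le\kappa$, then $\cT$ and $\cO$ can be coupled so that
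\[
\E|\cT\triangle\cO|\le n\sqrt\kappa\,\big(33+5\log_2(1/\kappa)\big).
\]
\item If $\tau(B)\le\tau$, then they can be coupled so that $\E|\cT\triangle\cO|\le 7n\tau^{1/3}$.
\end{enumerate}
\end{theorem}

Say that $G$ has \textbf{codegree at most $c$} if any two vertices of $V$ have at most $c$ common neighbors, so that $c=1$ is $C_4$-freeness. Suppose that $B$ has entries in $\{0,\pm1\}$, the degrees in $V$ are at least $d$, those in $U$ are at most $k+1$, and the codegree is at most $c$. Then $A_{V\setminus\{v\},N(v)}$ has absolute row sums at most $c/\sqrt d$ and absolute column sums at most $k/\sqrt d$. Hence
\begin{equation}\label{eq:schur}
\kappa(B)\le kc/d .
\end{equation}
So the error is $o(n)$ whenever $kc=o(d)$. No regularity is needed, and $k$ may grow.

The next theorem gives a lower bound within the setting of \cite{NP}.

\begin{theorem}\label{thm:lower}
Fix $k\ge2$ and $\eps>0$. For every sufficiently large prime $d$ there is a $C_4$-free $(d,k+1)$-bi-regular graph with $n=(k+1)d$ such that, for its $0/1$ adjacency matrix, every coupling of $\cT$ and $\cO$ satisfies
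\[
\E|\cT\triangle\cO|\ge n\,d^{-\alpha_k-\eps},\qquad \alpha_k=\frac{\log(k+1)}{\log k+\log(k+1)} .
\]
\end{theorem}

We have $\alpha_2<0.62$ and $\alpha_k\to1/2$. Thus no bound $C_k\,nd^{-\beta}$ with a fixed $\beta>1/2$ holds for all $k$. We do not determine the best exponent for an individual $k$, nor whether the logarithm in Theorem~\ref{thm:main} is needed.

We turn to local limits in the sense of Benjamini and Schramm \cite{BS}. For $S\subset U$ let $G[S]$ be the subgraph induced by $V\cup S$, and let $B_S(o,r)$ be its ball of radius $r$ around $o$, rooted at $o$. Local convergence means that for every $r$ these balls converge in distribution, up to rooted isomorphism, to the ball of a locally finite random rooted graph.

The rooted tree $(\T_k,\rho)$ is the following branching process, with independent offspring and a root of type $\fa$-even. Every even vertex has Poisson$(k)$ children of type $\fb$-odd, and an $\fa$-even vertex has one further child, of type $\fa$-odd. Every odd vertex has $k$ even children. For an $\fa$-odd vertex they are all $\fa$-even. For a $\fb$-odd vertex one is $\fb$-even and the rest are $\fa$-even.

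\begin{theorem}\label{thm:local}
Fix $k\ge1$, and let the root be a uniform vertex of $V$, independent of the processes.
\begin{enumerate}[(a)]
\item Let $B_n$ be real matrices with no zero row, at most $k+1$ nonzero entries in each column, and $\min(\kappa(B_n),\tau(B_n))\to0$. If one of $(G_n[\cT_n],o_n)$ and $(G_n[\cO_n],o_n)$ converges locally, then so does the other, to the same limit.
\item Let $B$ be a signed adjacency matrix of a $(d,k+1)$-bi-regular graph of codegree at most $c$, where $d$ is the degree in $V$. For every $r$,
\[
d_{\mathrm{TV}}\big(B_\cT(o,r),\,B_{\T_k}(\rho,r)\big)\le C(k,r)\,\frac cd ,
\]
where the balls are viewed up to rooted isomorphism.
\end{enumerate}
\end{theorem}

The main theorem of \cite{NP} is the statement that for $c=1$ the distance in (b) tends to $0$.

\subsection{Examples}

\subsubsection{Spanning trees}
If $B$ is the oriented incidence matrix of a simple connected graph, then $\cT$ is the uniform spanning tree and $k=c=1$. Theorem~\ref{thm:main}(a) then recovers \cite[Theorem~1]{MP}. For regular graphs, Theorem~\ref{thm:local}(b) improves the local error $O((\log d/\sqrt d)^{2^{-r}})$ that follows from \cite[Theorem~2]{MP} to $O(1/d)$. This order is optimal. Indeed, a given vertex is a leaf of the uniform spanning tree of $K_n$ with probability $(1-1/n)^{n-2}=e^{-1}(1+\frac3{2n}+O(n^{-2}))$, while the root of $\T_1$ is a leaf with probability $e^{-1}$.

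Multiplying each column by the square root of a conductance gives the weighted spanning tree. In this case $\tau(B)$ is the probability that the network random walk, started at a uniform vertex, returns after two steps. Theorem~\ref{thm:local}(a) applies as soon as this probability tends to $0$. Earlier local results for irregular graphs treat dense graphs \cite{HNT}, almost balanced networks \cite{Ku} and unweighted graphs of large minimum degree \cite{MP}.

\subsubsection{Hypertrees and hyperforests}
Let $B$ be the top boundary matrix of a $k$-dimensional simplicial complex in which every $(k-1)$-face lies in at least $d$ faces of dimension $k$. Then $\kappa(B)\le k/d$. For Kalai's determinantal hypertree \cite{Ka} on $N$ vertices, the coupling with the $1$-out complex has error $O(N^{k-1/2}\log N)$, compared with $o(N^k)$ in \cite{MP}. Adding a top face changes each Betti number by at most one. So the expected Betti numbers of the two complexes, over any field, agree up to the same error.

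\subsubsection{Inclusion matrices}
Fix $1\le l<s$ and let $B$ be the inclusion matrix of $l$-subsets versus $s$-subsets of $[N]$. The graph $G$ contains $4$-cycles when $s\ge l+2$, so the hypothesis of \cite{NP} fails. However, we may take $c/d=(s-l)/(N-l)$. Hence the local limit is $\T_k$ with $k+1=\binom sl$, and the local error is $O(1/N)$.

\subsection{The $1$-out process and $(\T_k,\rho)$}

The convergence of $1$-out models to $\T_k$ appears in \cite{LP} and \cite[Section~1.3]{NP}. We need a version with an error term. We use Le Cam's inequality: a sum of independent Bernoulli$(q_i)$ variables is within $\sum q_i^2+|\sum q_i-k|$ of Poisson$(k)$ in total variation.

\begin{lemma}\label{lem:explore}
In the setting of Theorem~\ref{thm:local}(b), for every $o\in V$,
\[
d_{\mathrm{TV}}(B_\cO(o,r),B_{\T_k}(\rho,r))=O_{k,r}(c/d).
\]
\end{lemma}

\begin{proof}
Explore $G[\cO]$ from $o$ in breadth-first order. To process $v\in V$, reveal all $w$ with $\sigma(w)\in N(v)$, including $v$ itself, together with their choices. The root and the neighbors of revealed choices are called discovered. Suppose that $z$ vertices have been discovered when $v$ is processed, and that $cz\le d/2$. Given the past, the unrevealed choices are independent, and each $\sigma(w)$ is uniform on $N(w)$ with at most $cz$ elements removed.

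Call $u\in N(v)$ free if $v$ is its only discovered neighbor. At most $cz$ elements of $N(v)$ are not free, and one of them is newly chosen with probability $O_k(cz/d)$. At most $d(1+kc)$ ordered pairs in $N(v)$ are equal or share a second neighbor, so two vertices newly choose such a pair with probability $O_k(c/d)$. The number of $w\ne v$ that choose a free element is a sum of independent Bernoulli variables with parameters at most $2c/d$ and total mean $k+O_k(cz/d)$. It is therefore within $O_k(cz/d)$ of Poisson$(k)$.

Outside the two exceptional events the step follows the rules of $\T_k$, where $\fa$-even means that the choice of the vertex was unrevealed when it was reached. So the step can be coupled with $\T_k$ with failure probability $O_k(cz/d)$, a bound that is trivial if $cz>d/2$. Summing over the steps gives $O_k\big(\frac cd\,\E|B_{\T_k}(\rho,r+1)|^2\big)$, and this moment is finite.
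\end{proof}

\subsection{Some standard facts}

We use two facts from Lyons \cite{Ly}. First, for $W\subset U$,
\begin{equation}\label{eq:marg}
\P(W\subset\cT)=\det(P_H\res W)\le\prod_{u\in W}\P(u\in\cT).
\end{equation}
Second, if $H\subset H'$, then the corresponding processes can be coupled so that $\cT\subset\cT'$ \cite[Theorem~6.2]{Ly}. For the $1$-out process, a union bound over injections $\iota:W\to V$ gives
\begin{equation}\label{eq:mat}
\P(W\subset\cO)\le\mat(W):=\sum_{\iota}\prod_{u\in W}p_{\iota(u)u}.
\end{equation}

For random elements $X,X'$ of a finite metric space, let $\Was(X,X')$ be the least expected distance under a coupling. By Kantorovich duality it equals the maximum of $\E f(X)-\E f(X')$ over $1$-Lipschitz $f$. Finally, by the Azuma--Hoeffding inequality, a martingale with increments bounded by $1$ in absolute value satisfies $\E e^{\theta(M_j-M_{j'})}\le e^{\theta^2(j-j')/2}$ for $j'\le j$.

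\section{Proofs}

We first fix notation for the proof of Theorem~\ref{thm:main}. Let $\kappa\ge\kappa(B)$ and $\tau\ge\tau(B)$, and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The matrix $\Sigma=AA^T$ has unit diagonal. The rest of its $v$-th row is the image of a unit vector under $A_{V\setminus\{v\},N(v)}$. As in the trace computation of \cite{NP}, this and the definition of $\tau(B)$ give
\begin{equation}\label{eq:HS}
\|\Sigma-I\|_2^2\le n\min(\kappa,\tau).
\end{equation}
Appending zero columns changes nothing, so assume $m\ge n$. The polar decomposition gives
\[
A=TQ,\qquad T=\Sigma^{1/2},\qquad QQ^T=I .
\]
Let $\tT$ be the determinantal process on the row space of $Q$, so that $|\tT|=n$. This space contains $H$ with codimension $\dim\ker\Sigma$, which is at most $n\min(\kappa,\tau)$ by \eqref{eq:HS}.

Let $\cM_j$ be the set of multisets of $j$ elements of $U$, with union written as $+$. The distance between two of them is the least number of substitutions turning one into the other. For $R\subset V$ let $\sigma(R)$ be the multiset of choices of the rows in $R$. Let $v_1,\dots,v_n$ be an independent uniform ordering of $V$, and put
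\[
u_i=\sigma(v_i),\qquad \cO_j=u_1+\dots+u_j\in\cM_j .
\]
Likewise, $\tT_j$ consists of the first $j$ elements of $\tT$ in a uniform ordering. Coupling $\cT\subset\tT$ and gluing, we obtain a coupling with
\begin{equation}\label{eq:reduce}
\E|\cT\triangle\cO|\le n\min(\kappa,\tau)+2\,\Was(\tT_n,\cO_n).
\end{equation}

Like \cite{MP}, we follow Marton's principle \cite{Ma} that an entropy bound gives a coupling, here in the dual form of Bobkov and G\"otze \cite{BG}. Our entropy-type bound (Lemma~\ref{lem:exchange}) compares $\tT_j$ with $\cO_j$, and it deteriorates as $j$ approaches $n$. We therefore apply it once for each dyadic scale of $n-j$. This is similar in spirit to the integration along a semigroup in \cite{OV}.

\subsection{A trace inequality}

\begin{lemma}\label{lem:trace}
Let $x\in\R^U$ satisfy $\max x-\min x\le1$, and let $\Pi$ be an orthogonal projection on $\R^V$. Write $X$ and $Y$ for the diagonal matrices of $x$ and $y$.
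\begin{enumerate}[(a)]
\item If $y_v=\log\sum_up_{vu}e^{x_u}$, then $\Tr\Pi(QXQ^T-Y)\le11n\kappa$.
\item If $y_v=\sum_up_{vu}x_u$, then $\Tr\Pi(QXQ^T-Y)\le2\sqrt{n\tau\rank\Pi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=QXQ^T-Y$. Adding a constant to $x$ does not change $M$, so assume $|x_u|\le1/2$. Then $\|Y\|\le1/2$ and $\|M\|\le1$.

(a) Let $Z=(AX-YA)A^T$ and $s_v^2=\sum_up_{vu}(x_u-y_v)^2$. We have $\sum_up_{vu}(e^{x_u-y_v}-1)=0$, and $e^t-1\ge t+t^2/3$ for $|t|\le1$. Hence
\[
Z_{vv}=\sum_up_{vu}(x_u-y_v)\le-s_v^2/3 .
\]
The $v$-th row of $AX-YA$ is supported on $N(v)$ and has norm $s_v$, so $\sum_{w\ne v}Z_{vw}^2\le\kappa_vs_v^2$.

Let $\Pi'$ be any symmetric matrix with $0\preceq\Pi'\preceq I$. Then $\sum_w(\Pi'_{vw})^2\le\Pi'_{vv}$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:Z}
\Tr\Pi'Z\le\sum_v\Big(-\tfrac13\Pi'_{vv}s_v^2+s_v\sqrt{\Pi'_{vv}\kappa_v}\Big)\le\tfrac34\sum_v\kappa_v\le\tfrac34n\kappa .
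\end{equation}
Put $E=T-I$. Since $|\sqrt t-1|\le|t-1|$, we have $\|E\|_2^2\le n\kappa$ by \eqref{eq:HS}. Expanding $Z=TQXQ^TT-YT^2$, the terms of first order in $E$ cancel in
\[
\tfrac12(Z+Z^T)-TMT=TYT-\tfrac12(YT^2+T^2Y)=EYE-\tfrac12(YE^2+E^2Y).
\]
The right side has trace norm at most $2\|Y\|\,\|E\|_2^2\le n\kappa$. With \eqref{eq:Z} this yields
\begin{equation}\label{eq:TMT}
\Tr(\Pi'TMT)\le\tfrac74n\kappa .
\end{equation}

It remains to remove the factors $T$. Let $P$ be the spectral projection of $T$ onto $[1/2,\infty)$. By \eqref{eq:HS}, $\rank(I-P)\le\frac{16}9n\kappa\le2n\kappa$. Let $T_0$ be the inverse of $T$ on the range of $P$ and zero on its orthogonal complement, so that $\|T_0\|\le2$. Applying \eqref{eq:TMT} to $\Pi'=\frac14T_0\Pi T_0$ gives $\Tr(P\Pi PM)\le7n\kappa$. Finally, $\Pi-P\Pi P=(I-P)\Pi+P\Pi(I-P)$ has trace norm at most $4n\kappa$, and $\|M\|\le1$.

(b) The matrix $AXA^T-Y$ has zero diagonal, and its Hilbert--Schmidt norm is at most $\frac12\sqrt{n\tau}$. Let $X'=QXQ^T$. In an orthonormal eigenbasis of $T$, with eigenvalues $t_i$, the entries of $AXA^T-X'=TX'T-X'$ are $(t_it_j-1)X'_{ij}$. Now $(t_it_j-1)^2\le(t_i^2-1)^2+(t_j^2-1)^2$ and $\sum_j(X'_{ij})^2\le1/4$. So $\|AXA^T-X'\|_2^2\le n\tau/2$ by \eqref{eq:HS}. Thus $\|M\|_2\le2\sqrt{n\tau}$, and $\Tr\Pi M\le\|\Pi\|_2\|M\|_2$.
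\end{proof}

\subsection{Exchanging rows}

\begin{lemma}\label{lem:exchange}
Let $0\le h\le n$ and $j=n-h$. For every $1$-Lipschitz $g:\cM_j\to\R$,
\begin{align}
\E g(\tT_j)&\le\log\E e^{g(\cO_j)}+\frac{11\kappa n^2}{h+1},\label{eq:exA}\\
\E g(\tT_j)&\le\E g(\cO_j)+2n\sqrt{\frac{n\tau}{h+1}}\,.\label{eq:exB}
\end{align}
\end{lemma}

The proof turns independent rows into determinantal ones, one at a time, in the manner of Lindeberg. Throughout, the determinantal part keeps $h$ more rows than columns. These spare rows are responsible for the denominators.

\begin{proof}
For $S\subset U$ and $R\subset V$ let $D(S,R)=\det(Q_{R,S}^TQ_{R,S})$. If $|R|=t$, then $Q_{R,U}^TQ_{R,U}$ is a projection of rank $t$, so its principal $i\times i$ minors sum to $\binom ti$. Hence, for $0\le i\le t\le n$,
\[
\pi_{i,t}(S,R)=\frac{D(S,R)}{\binom nt\binom ti},\qquad |S|=i,\quad|R|=t,
\]
is a probability measure. Under $\pi_{j,n}$ the set $S$ has the law of $\tT_j$, by \eqref{eq:marg}. Under $\pi_{0,h}$ the set $S$ is empty and $R$ is a uniform $h$-subset.

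Let $i<t$ and $(S,R)\sim\pi_{i,t}$. Write $q_u$ for the columns of $Q$. Let $\Pi$ be the projection onto the space of vectors that are supported on $R$ and orthogonal to $q_u$ for all $u\in S$. It has rank $t-i$. The base-times-height formula and the matrix determinant lemma give
\[
D(S+u,R)=D(S,R)\langle q_u,\Pi q_u\rangle,\qquad D(S,R-v)=D(S,R)\Pi_{vv}
\]
for $u\notin S$ and $v\in R$. The factors $\langle q_u,\Pi q_u\rangle$ and $\Pi_{vv}$ vanish for the other $u$ and $v$, and each family sums to $\Tr\Pi=t-i$. This has two consequences.
\begin{itemize}
\item Adding $u$ to $S$ with probability $\langle q_u,\Pi q_u\rangle/(t-i)$ produces a sample of $\pi_{i+1,t}$.
\item Removing $v$ from $R$ with probability $\Pi_{vv}/(t-i)$ produces a sample of $\pi_{i,t-1}$.
\end{itemize}
Indeed, an outcome $(S',R')$ with $D(S',R')>0$ arises from $i+1$ pairs in the first case and from $n-t+1$ pairs in the second. Each pair contributes the same constant multiple of $D(S',R')$.

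For a multiset $S$ and a set $R\subset V$ with $|R|=|S|+h$, define
\[
\Phi(S,R)=\log\E\exp g\big(S+\sigma(V\setminus R)\big),
\]
and let $\phi_i$ be the mean of $\Phi$ under $\pi_{i,i+h}$. Then $\phi_j=\E g(\tT_j)$, and $\phi_0\le\log\E e^{g(\cO_j)}$ by Jensen's inequality.

For $i<j$ draw $(S,R)\sim\pi_{i,i+h+1}$ and put $x_u=\Phi(S+u,R)$. Since $g$ is $1$-Lipschitz, $\max x-\min x\le1$. For $v\in R$, conditioning on $\sigma(v)$ gives
\[
\Phi(S,R-v)=\log\sum_up_{vu}e^{x_u}=y_v .
\]
By the two sampling rules and Lemma~\ref{lem:trace}(a),
\[
\phi_{i+1}-\phi_i=\frac1{h+1}\E\Big[\sum_u\langle q_u,\Pi q_u\rangle x_u-\sum_v\Pi_{vv}y_v\Big]
=\frac{\E\Tr\Pi(QXQ^T-Y)}{h+1}\le\frac{11n\kappa}{h+1}.
\]
Summing over $i<j$ proves \eqref{eq:exA}. For \eqref{eq:exB}, repeat the argument with $\Phi(S,R)=\E g(S+\sigma(V\setminus R))$ and use Lemma~\ref{lem:trace}(b) with $\rank\Pi=h+1$.
\end{proof}

\subsection{Conditioning the $1$-out process}

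The next lemma is a form of the stochastic covering property of Pemantle and Peres \cite{PP}. The induction in its proof is the usual one for random matchings; compare \cite{vdB}.

\begin{lemma}\label{lem:cover}
Let $f:\cM_n\to\R$ be $1$-Lipschitz. There are functions $f_j:\cM_j\to\R$, $0\le j\le n$, with $f_n=f$, such that $f_j(\cO_j)=\E[f(\cO_n)\mid u_1,\dots,u_j]$ almost surely and
\begin{equation}\label{eq:incr}
|f_{j+1}(S+u)-f_j(S)|\le1\qquad\text{for all }j<n,\ S\in\cM_j,\ u\in U .
\end{equation}
In particular, each $f_j$ is $2$-Lipschitz.
\end{lemma}

\begin{proof}
The statement concerns only the stochastic matrix $(p_{vu})$. Suppose first that all its entries are positive. For a list $S=(s_1,\dots,s_j)$ of elements of $U$ and a set $R\subset V$ with $|R|\ge j$, choose an injection $\iota:[j]\to R$ with probability proportional to $\prod_ip_{\iota(i)s_i}$. Let $\cL(S,R)$ be the law of the set of unused rows of $R$. It does not depend on the order of $S$. Write $\preccurlyeq$ for stochastic domination under inclusion. We claim that if $|R|>|S|$, then for all $v\in R$ and $u\in U$,
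\[
\text{(i)}\ \ \cL(S,R-v)\preccurlyeq\cL(S,R),\qquad\text{(ii)}\ \ \cL(S+u,R)\preccurlyeq\cL(S,R).
\]
We use induction on $|R|$. For (i), condition on the role of $v$ in $\cL(S,R)$. If $v$ is unused, the unused set is $v$ together with a sample of $\cL(S,R-v)$. If $v=\iota(i)$, the unused set has law $\cL(S-s_i,R-v)$, which dominates $\cL(S,R-v)$ by (ii) for $R-v$. For (ii), conditioning on the row assigned to $u$ shows that $\cL(S+u,R)$ is a mixture of the laws $\cL(S,R-v)$, so (i) applies.

Given $(u_1,\dots,u_j)=S$, the set $L=\{v_{j+1},\dots,v_n\}$ has law $\cL(S,V)$. Given also $L$, the choices of its rows are independent with their original laws. So we take $f_j(S)=\E f(S+\sigma(L))$, with $L\sim\cL(S,V)$ independent of $\sigma$. By (ii), we can couple $L'\sim\cL(S+u,V)$ with $L$ so that $L'$ is $L$ with one row removed. Then $S+u+\sigma(L')$ and $S+\sigma(L)$ differ by at most one substitution, which proves \eqref{eq:incr}.

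In general, approximate $(p_{vu})$ by positive stochastic matrices. The functions $f_j$ are bounded by $\max|f|$, so they converge along a subsequence. Both \eqref{eq:incr} and the identities
\[
\E\big[(f(\cO_n)-f_j(\cO_j))\mathbf 1_{\{(u_1,\dots,u_j)=S\}}\big]=0
\]
pass to the limit. The last assertion holds because two multisets at distance one have a common sub-multiset of size $j-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

(a) Let $f:\cM_n\to\R$ be $1$-Lipschitz, take $f_j$ from Lemma~\ref{lem:cover}, and put
\[
a_h=\E f_{n-h}(\tT_{n-h}).
\]
Then $a_0=\E f(\tT_n)$ and $a_n=\E f(\cO_n)$. Also $a_0-a_h\le h$ by \eqref{eq:incr}. We claim that
\begin{equation}\label{eq:scale}
a_h-a_{h'}\le5n\sqrt\kappa\qquad\text{if }\ h+1\ge16n\sqrt\kappa\ \text{ and }\ h\le h'\le\min(n,2h+1).
\end{equation}
Let $j=n-h$, $j'=n-h'$ and $\theta=4n\sqrt\kappa/(h+1)\le1/4$. For $S\in\cM_j$ define
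\[
g(S)=\theta\big(f_j(S)-\E f_{j'}(S')\big),
\]
where $S'$ is obtained by listing $S$ and keeping $j'$ uniformly chosen positions. Keeping the same positions in two lists shows that $S\mapsto\E f_{j'}(S')$ is $2$-Lipschitz. Hence $g$ is $1$-Lipschitz. Moreover, $\E g(\tT_j)=\theta(a_h-a_{h'})$.

The sequence $(u_i)$ is exchangeable, so given $S=\cO_j$ the multiset $\cO_{j'}$ is distributed as $S'$. The martingale $f_i(\cO_i)$ has increments bounded by $1$. The inequalities of Jensen and Azuma--Hoeffding therefore give
\[
\E e^{g(\cO_j)}\le\E e^{\theta(f_j(\cO_j)-f_{j'}(\cO_{j'}))}\le e^{\theta^2(h+1)/2}.
\]
By \eqref{eq:exA},
\[
a_h-a_{h'}\le\frac{\theta(h+1)}2+\frac{11\kappa n^2}{\theta(h+1)}=\Big(2+\frac{11}4\Big)n\sqrt\kappa,
\]
which proves \eqref{eq:scale}.

Start at $h=\min(n,\lfloor16n\sqrt\kappa\rfloor)$ and repeatedly replace $h$ by $\min(n,2h+1)$. Each step before the last doubles $h+1$, so we reach $n$ within $\frac12\log_2(1/\kappa)$ steps. Hence $a_0-a_n\le n\sqrt\kappa\,(16+\frac52\log_2(1/\kappa))$. By duality the same bound holds for $\Was(\tT_n,\cO_n)$, and \eqref{eq:reduce} completes the proof of (a).

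(b) Take $h=\lfloor n\tau^{1/3}\rfloor$. By \eqref{eq:exB} and duality, $\Was(\tT_{n-h},\cO_{n-h})\le2n\tau^{1/3}$. Restoring the remaining $h$ elements on both sides adds at most $h$ to the distance. So $\Was(\tT_n,\cO_n)\le3n\tau^{1/3}$, and we apply \eqref{eq:reduce}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume $\eps<1$. Let $d>k$ be prime, $V=\{0,\dots,k\}\times\mathbb F_d$ and $U=\mathbb F_d^2$. Join $(a,b)\in U$ to $(i,a+bi)$ for each $i$. We call the elements of $V$ \emph{points}, those of $U$ \emph{lines}, and the sets $\{i\}\times\mathbb F_d$ \emph{groups}. Two points lie on exactly one common line if they are in different groups, and on none otherwise. So $G$ is $C_4$-free and $(d,k+1)$-bi-regular.

The matrix $BB^T$ acts as multiplication by $d$ on vectors that sum to zero on each group. On vectors that are constant on each group, its only nonzero eigenvalue is $(k+1)d$, with the all-ones eigenvector. Therefore, with $J$ the all-ones matrix,
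\begin{equation}\label{eq:kernel}
P_H=\frac1dB^TB-\frac k{d^2}J,\qquad\text{and so}\qquad\P(W\subset\cT)\le\Big(\frac{k+1}d\Big)^{|W|}.
\end{equation}

Put $\Lambda=k(k+1)$, and let $\ell$ be the largest odd integer with $\Lambda^\ell\le d^{1-\eps}$. For large $d$ we have $5\le\ell\le\log d$. A \textbf{ring} is a set of $\ell$ lines that can be ordered cyclically so that two of them meet if and only if they are consecutive. No point lies on three lines of a ring. Let $F(S)$ be the number of rings contained in $S$, and let $F_u$ be the number of rings in $\cT$ that contain $u$. We show that $F$ distinguishes $\cT$ from $\cO$, and that deleting one line from $\cT$ rarely changes $F$ by much.

\begin{lemma}\label{lem:bias}
For large $d$, $\ \E F(\cT)-\E F(\cO)\ge k^{\ell-3}/(3\ell)$.
\end{lemma}

\begin{proof}
Let $W$ be a ring and $M=(B^TB)\res W$. Then $M$ is $(k+1)I$ plus the adjacency matrix of an $\ell$-cycle. By Cauchy--Binet, $\det M=\sum_{|R|=\ell}\det(B_{R,W})^2$.

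Unless $R$ consists of the $\ell$ intersection points, the graph on $R\cup W$ is a forest. In that case $\det(B_{R,W})^2$ equals its number of perfect matchings, which is $0$ or $1$. For the exceptional $R$ there are two perfect matchings, while $\det(B_{R,W})^2=4$ because $\ell$ is odd. Hence
\[
\det M=d^\ell\mat(W)+2 .
\]
We also have $M\mathbf 1=(k+3)\mathbf 1$ and $\det M\le(k+1)^\ell\le d/\ell$. So \eqref{eq:kernel} and \eqref{eq:mat} give
\[
\P(W\subset\cT)=d^{-\ell}\det M\,\Big(1-\frac{k\ell}{(k+3)d}\Big)\ge\mat(W)+d^{-\ell}\ge\P(W\subset\cO)+d^{-\ell}.
\]

It remains to count rings. Choose the first line in $d^2$ ways. For each of the next $\ell-3$ lines, choose a point that lies only on the preceding line, and then a line through it that avoids all other points covered so far. There are at least $k(d-(k+1)\ell)$ ways to do this.

Now fix points $x$ and $z$ on the last and first of these lines, each lying on only one chosen line. Since $k\ge2$, some group contains neither $x$ nor $z$. For $y$ in this group, the lines $xy$ and $yz$ complete a ring unless one of them contains a further covered point. This excludes at most $2(k+1)\ell$ values of $y$. Each ring has $2\ell$ cyclic listings, so there are at least $(1-o(1))d^\ell k^{\ell-3}/(2\ell)$ rings.
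\end{proof}

\begin{lemma}\label{lem:tail}
There is $K=K(k,\eps)$ such that $\E(F_u-K)_+=O(d^{-3})$, uniformly in $u$.
\end{lemma}

\begin{proof}
Let $W$ be a nonempty set of lines. An \emph{ear} of $W$ is a sequence of $s\le\ell$ distinct lines $e_1,\dots,e_s\notin W$ with the following properties. Call a point of $e_i$ old if it lies on a line of $W\cup\{e_1,\dots,e_{i-1}\}$, and new otherwise.
\begin{itemize}
\item For $i<s$ the line $e_i$ has exactly one old point. For $1<i<s$ this point is a new point of $e_{i-1}$.
\item The line $e_s$ has at least two old points.
\end{itemize}
Two points determine at most one line, so there are at most $(k+1)^3(|W|+\ell)^3(kd)^{s-1}$ ears of length $s$. Give such an ear the weight $((k+1)/d)^s$. The total weight of all ears of $W$ is then at most
\[
(k+1)^4(|W|+\ell)^3\Lambda^\ell/d\le(k+1)^4(|W|+\ell)^3d^{-\eps}.
\]

Suppose that $u\in W\subset\cT$, and that some ring in $\cT$ contains $u$ but is not contained in $W$. Follow a maximal run of its lines outside $W$, and stop at the first line with two or more old points. The last line of the run has this property, so we obtain an ear of $W$ inside $\cT$.

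Adding an ear increases the cycle rank of $G[W]$ by at most $k$. A graph of cycle rank $b$ has fewer than $2^b$ cycles. So if $F_u>2^{k(t-1)}$, then starting from $\{u\}$ we can add $t$ successive ears inside $\cT$. By \eqref{eq:kernel} and a union bound,
\[
\P\big(F_u>2^{k(t-1)}\big)\le\big((k+1)^4(2t\ell)^3d^{-\eps}\big)^t\le d^{-\eps t/2}
\]
for all $t\le t_1:=\lceil\log^3d\rceil$ and large $d$. Deterministically, $F_u\le d^{2\ell}\le2^{k(t_1-1)}$. With $t_0=\lceil6/\eps\rceil$ and $K=2^{k(t_0-1)}$ we conclude that
\[
\E(F_u-K)_+\le\sum_{t=t_0}^{t_1}2^{kt}d^{-\eps t/2}=O(d^{-3}).\qedhere
\]
\end{proof}

Under any coupling,
\[
F(\cT)-F(\cO)\le\sum_{u\in\cT\setminus\cO}F_u\le K|\cT\setminus\cO|+\sum_{u\in U}(F_u-K)_+ .
\]
Since $|U|=d^2$, the two lemmas give $K\,\E|\cT\setminus\cO|\ge k^{\ell-3}/(3\ell)-O(1/d)$. By the choice of $\ell$ we have $k^\ell\ge k^{-2}d^{(1-\eps)(1-\alpha_k)}$. As $(1-\eps)(1-\alpha_k)>1-\alpha_k-\eps$ and $n=(k+1)d$, the theorem follows. \qed

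\subsection{Proof of Theorem~\ref{thm:local}}

\subsubsection{Part (a)}
We use a counting argument from \cite[Section~2.1]{NP}. Couple the processes by Theorem~\ref{thm:main}, and let $Z\subset V$ be the set of neighbors of $\cT\triangle\cO$. Then $\E|Z|\le(k+1)\E|\cT\triangle\cO|=o(n)$.

If $B_\cT(o,r)\ne B_\cO(o,r)$, then $B_\cO(o,r)$ contains some $z\in Z$. If in addition $|B_\cO(o,2r)|\le t$, then $B_\cO(z,r)$ contains $o$ and has at most $t$ vertices. At most $t|Z|$ roots have this property, so
\[
\P\big(B_\cT(o,r)\ne B_\cO(o,r)\big)\le\P\big(|B_\cO(o,2r)|>t\big)+t\,\E|Z|/n .
\]
If $(G[\cO],o)$ converges, the ball sizes are tight, and we let $n\to\infty$ and then $t\to\infty$. The argument is symmetric in $\cT$ and $\cO$. \qed

\subsubsection{Part (b)}
The coupling is too coarse to give the rate $c/d$, so we compare inclusion probabilities instead. Put $\eps=c/d$. We may assume that $r$ is even and that $\eps\le(k+1)^{-2}$. Implicit constants depend on $k$ and $r$. By Lemma~\ref{lem:explore}, it suffices to show that the total variation distance between $B_\cT(o,r)$ and $B_\cO(o,r)$, as labelled subgraphs of $G$, is $O(\eps)$ on average over $o$.

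\medskip\noindent\emph{The kernel.}
Let $L=A^TA$ and $\Psi=P_H(I-L)^2=P_H-2L+L^2$. The matrix $\Psi$ is positive semidefinite. Put $\delta_u=d\Psi_{uu}$. By \eqref{eq:schur} and \eqref{eq:HS},
\begin{equation}\label{eq:delta}
\frac1d\sum_u\delta_u=\Tr\Psi\le\|\Sigma-I\|_2^2\le kn\eps .
\end{equation}
We have $P_H-L=\Psi-A^T(\Sigma-I)A$, and the entries of $\Sigma-I$ are at most $\eps$ in absolute value. Hence
\begin{equation}\label{eq:entry}
d\,|(P_H-L)_{uu'}|\le(k+1)^2\eps+\tfrac12(\delta_u+\delta_{u'}).
\end{equation}
In particular, $\P(u\in\cT)\le(k+2+\delta_u)/d$. Call $u$ \emph{heavy} if $\delta_u>1$ and \emph{light} otherwise. The heavy vertices play the role of the structured vertices of \cite{NP}.

\medskip\noindent\emph{Counting.}
Fix $\lambda>0$ and give $W\subset U$ the weight $(\lambda/d)^{|W|}$. Say that $W$ \emph{hangs from} $R\subset V$ \emph{at depth} $s$ if each element of $W$ is within distance $2s$ of $R$ in $G[W]$. Encoding $W$ by a breadth-first forest shows that these sets have total weight at most $z_s^{|R|}$, where $z_0=1$ and $z_{s+1}=\exp(\lambda z_s^k)$.

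Let $\cW_o$ be the family of sets that hang from $o$ at depth $r/2$. Summing weights over all pairs $(o,W)$ with $W\in\cW_o$, we obtain, with constants that also depend on $\lambda$:
\begin{enumerate}[(i)]
\item all pairs have total weight $O(n)$;
\item for a given $u$, the pairs with $u\in W$ have total weight $O(1/d)$;
\item the pairs for which $G[W]$ contains a cycle have total weight $O(n\eps)$.
\end{enumerate}
Item (i) is immediate. In (ii) and (iii), a given $W$ admits at most $(k+1)|W|$ roots, and this factor is absorbed by enlarging $\lambda$. For (ii), the set $W-u$ hangs from $N(u)$ at depth $r$. For (iii), $G[W]$ contains a cycle through $\ell\le r$ vertices of $U$. There are at most $n(kd)^{\ell-1}c$ such cycles in $G$, and the rest of $W$ hangs at depth $r$ from the neighbors of these $\ell$ vertices.

\medskip\noindent\emph{Heavy vertices.}
If $B_\cT(o,r)$ contains a heavy vertex, then it contains a path from $o$ to a heavy $u$ on which all other vertices of $U$ are light. The set $W$ of vertices of $U$ on this path belongs to $\cW_o$. By \eqref{eq:marg},
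\[
\P(W\subset\cT)\le\delta_u\Big(\frac{k+3}d\Big)^{|W|}.
\]
The same bound holds for $\cO$ by \eqref{eq:mat}. By (ii) and \eqref{eq:delta}, either ball contains a heavy vertex with probability $O(\eps)$ on average over $o$. We may therefore delete the heavy vertices from both processes.

\medskip\noindent\emph{Light sets.}
Let $W$ consist of $s\ge1$ light vertices. Both $\P(W\subset\cT)$ and $\P(W\subset\cO)$ are at most $((k+3)/d)^s$.

Suppose that $G[W]$ is a forest. Each minor of $A_{V,W}$ then has at most one nonzero term, so $\det(L\res W)=\mat(W)$ by Cauchy--Binet. Let $\xi_u$ be the number of rows that choose $u$. Then $\mat(W)=\E\prod_{u\in W}\xi_u$, and
\[
0\le\mat(W)-\P(W\subset\cO)\le\sum_{u\in W}\E\Big[(\xi_u-1)\prod_{u'\in W}\xi_{u'}\Big]\le s\Big(\frac{k+1}d\Big)^{s+1}.
\]
Every matrix on the segment from $L\res W$ to $P_H\res W$ is positive semidefinite with diagonal entries at most $(k+3)/d$. Its cofactors are therefore at most $((k+3)/d)^{s-1}$ in absolute value, and
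\[
|\P(W\subset\cT)-\det(L\res W)|\le s^2\Big(\frac{k+3}d\Big)^{s-1}\max_{u,u'\in W}|(P_H-L)_{uu'}| .
\]
Combining these bounds with \eqref{eq:entry}, we find $\lambda=\lambda(k)$ such that every set $W$ of light vertices satisfies
\begin{equation}\label{eq:corr}
2^{|W|}\big|\P(W\subset\cT)-\P(W\subset\cO)\big|\le\Big(\frac\lambda d\Big)^{|W|}\Big(\eps+\sum_{u\in W}\delta_u+\mathbf 1_{\{G[W]\text{ has a cycle}\}}\Big).
\end{equation}

\medskip\noindent\emph{Conclusion.}
A possible ball around $o$ is determined by its set $W_0$ of vertices in $U$. It occurs exactly when the process contains $W_0$ and avoids all other neighbors of the vertices of $V$ at distance less than $r$ from $o$. By inclusion--exclusion, its probability is a signed sum of inclusion probabilities of sets $W\in\cW_o$ that contain $W_0$. Each $W$ appears for at most $2^{|W|}$ choices of $W_0$.

Hence the total variation distance at $o$ is at most the sum of the left side of \eqref{eq:corr} over the sets $W\in\cW_o$ of light vertices. By (i), (ii), (iii) and \eqref{eq:delta}, the sum of these bounds over $o$ is $O(n\eps)$, as required. \qed

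\end{document}
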